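\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\uv}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\Ut}{\tilde U}
\newcommand{\rt}{\tilde\rho}
\newcommand{\ut}{\tilde u}
\newcommand{\st}{\tilde s}
\newcommand{\gt}{\tilde g}
\newcommand{\ct}{\tilde c}
\newcommand{\lt}{\tilde\lambda}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fr}{\mathfrak r}
\newcommand{\ls}{\lesssim}
\newcommand{\norm}[1]{\lVert#1\rVert}

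\begin{document}

\title[Exact rate toward rarefaction waves]{The exact rate of convergence to planar rarefaction waves of arbitrary strength for 3-d isentropic Navier--Stokes equations under periodic perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a planar rarefaction wave of any strength is asymptotically stable for the 3-d isentropic Navier--Stokes equations under periodic and localized perturbations. Only the non-planar part of the perturbation has to be small. The uniform distance from the solution to the centered wave is $(C_*+o(1))\sqrt{\log t/t}$, where $C_*>0$ is explicit and does not depend on the perturbation. In particular the rate $t^{-1/2}$ of the scalar theory fails for all these solutions. The leading error is a triangular sound wave of the opposite family. The proof combines energy estimates with maximum principles for corrected Riemann invariants and their potentials.
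\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the large time behavior of the isentropic Navier--Stokes system
\begin{equation}\label{NS}
\begin{cases}
\p_t\rho+\dv(\rho\uv)=0,\\
\p_t(\rho\uv)+\dv(\rho\uv\otimes\uv)+\nabla p(\rho)=\mathbb L\uv:=\mu\Delta\uv+(\mu+\lambda)\nabla\dv\uv,
\end{cases}
\qquad x\in\R^3,\ t>0.
\end{equation}
Here $p(\rho)=\rho^\gamma$ with $\gamma\ge1$, $\mu>0$ and $2\mu+3\lambda\ge0$. We write $U=(\rho,\uv)$, $\kappa=2\mu+\lambda$ and $c=\sqrt{p'(\rho)}$.

Fix end states $\bar U_\pm=(\rho_\pm,u_\pm,0,0)$ on a 2-rarefaction curve:
\begin{equation}\label{ends}
0<\rho_-<\rho_+,\qquad u_+=u_-+h(\rho_+),\qquad h(\rho):=\int_{\rho_-}^\rho\frac{c(\rho')}{\rho'}\,d\rho'.
\end{equation}
The Riemann invariants of the planar Euler equations are $r=u_1-u_--h(\rho)$ and $s=u_1-u_-+h(\rho)$. In these variables the characteristic speeds $\lambda_{1,2}=u_1\mp c$ are affine:
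\begin{equation}\label{speeds}
\lambda_1=\lambda_1^-+ar+bs,\qquad\lambda_2=\lambda_2^-+br+as,\qquad a=\frac{\gamma+1}4,\quad b=\frac{3-\gamma}4.
\end{equation}
The indices $\pm$ indicate values at $\bar U_\pm$. The centered rarefaction wave $(\rho^r,u_1^r,0,0)$ is the state with $r=0$ whose speed $\lambda_2^r=\lambda_2^-+as^r$ is the point of $[\lambda_2^-,\lambda_2^+]$ nearest to $x_1/t$.

In one dimension, the stability of this wave goes back to Matsumura--Nishihara \cite{MN86}. Large data were treated in \cite{MN92} for $\gamma\le2$; see also Nishihara--Yang--Zhao \cite{NYZ}. Planar waves in periodic channels were studied by Li--Wang \cite{LW} and Li--Wang--Wang \cite{LWW}. Huang--Xu--Yuan \cite{HXY}, building on the scalar work \cite{HY}, proved stability for \eqref{NS} under 3-d periodic perturbations. They require both the wave and the perturbation to be small, and they obtain no rate.

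For Burgers' equation the optimal uniform rate is $t^{-1/2}$ \cite{HN}. Rates for the Navier--Stokes equations are recent. He--Huang--Liu--Xu \cite{HHLX} proved the rate $t^{-1/6}$ for weak 1-d isentropic waves and small $H^2$ perturbations, with no integrability assumption. For weak waves of the Navier--Stokes--Fourier system, Duan--Huang--Li--Xu \cite{DHLX} proved the rate $t^{-12/25}$ for a planar solution, and $t^{-11/25}$ under small localized perturbations in $\R^3$. The phenomenon behind our result was discovered by Szepessy--Zumbrun \cite{SZ} for weak waves of strictly parabolic 1-d systems; see also Liu--Yu \cite{LY}. They found that a rarefaction wave generates transversal diffusion waves of mass $O(\log t)$, whose amplitude is $O(\sqrt{\log t/t})$ in genuinely nonlinear fields. We determine the exact asymptotics for the physical viscosity, without any restriction on the wave strength or on the planar data.

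We now describe the data. Let $\T=\R/\mathbb Z$ and $\Omega=\R\times\T^2$. We prescribe
\begin{equation}\label{ic}
(\rho,\rho\uv)(x,0)=(\rho_0,m_0,0,0)(x_1)+Q^{\rm per}(x)+Q^{\rm loc}(x)
\end{equation}
under the following assumptions.
\begin{itemize}
\item[(A1)] The pair $(\rho_0,m_0)$ is smooth and $\rho_0>0$. There are smooth $1$-periodic pairs $(\rho_0^\pm,m_0^\pm)$, with $\rho_0^\pm>0$ and with averages $(\rho_\pm,\rho_\pm u_\pm)$, such that $(\rho_0,m_0)-(\rho_0^\pm,m_0^\pm)\in L^1\cap H^k(\R_\pm)$ for all $k$.
\item[(A2)] $Q^{\rm per}\in H^5(\T^3)$ has zero average, and $Q^{\rm loc}\in H^4\cap L^1(\Omega)$.
\end{itemize}
We set $\e=\norm{Q^{\rm per}}_{H^5(\T^3)}+\norm{Q^{\rm loc}}_{H^4\cap L^1(\Omega)}$.

\begin{Rem}
Nothing in (A1) is small. The data of \cite{HXY} form the special case in which $(\rho_0,m_0)$ is their smoothed wave and $Q^{\rm loc}=0$. The conditions on the averages are necessary, since the far fields relax to their averages.
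\end{Rem}

Let $U^\pm$ be the periodic solutions of \eqref{NS} with conserved data $(\rho_0^\pm,m_0^\pm,0,0)+Q^{\rm per}$. Fix a smooth function $0\le\chi\le1$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. In the spirit of the ansatz of \cite{HY,HXY}, put
\[
U^\flat=(\rho^\flat,\uv^\flat):=\chi(x_1)U^++(1-\chi(x_1))U^-.
\]
Finally, define
\begin{equation}\label{m}
m:=\frac{2\mu+\lambda}{2\rho_-}\Big[1-\Big(\frac{\rho_-}{\rho_+}\Big)^{\frac{\gamma+1}4}\Big]>0.
\end{equation}

\begin{Thm}\label{main}
Let the end states satisfy \eqref{ends} and let $(\rho_0,m_0)$ satisfy {\rm(A1)}. There is $\e_0>0$, depending on them and on $\gamma,\mu,\lambda$, with the following property. If {\rm(A2)} holds and $\e\le\e_0$, then \eqref{NS}, \eqref{ic} has a unique global solution with $\inf\rho>0$,
\[
U-U^\flat\in C([0,\infty);H^4(\Omega)),\qquad\nabla(\uv-\uv^\flat)\in L^2_{\rm loc}([0,\infty);H^4(\Omega)).
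\]
This solution satisfies
\begin{equation}\label{exact}
\begin{aligned}
\lim_{t\to\infty}\sqrt{\frac t{\log t}}\,\sup_{x\in\R^3}|u_1-u_1^r|&=\frac{2\sqrt m}{\gamma+1},\\
\lim_{t\to\infty}\sqrt{\frac t{\log t}}\,\sup_{x\in\R^3}|\rho-\rho^r|&=\frac{\rho_-}{c_-}\,\frac{2\sqrt m}{\gamma+1},
\end{aligned}
\end{equation}
while
\begin{equation}\label{other}
\sup_{x\in\R^3}\big(|s-s^r|+|u_2|+|u_3|\big)\le Ct^{-1/2},\qquad t\ge1.
\end{equation}
Moreover, with $Y_t=\sqrt{mt\log t}$,
\begin{equation}\label{profile}
\frac{at}{Y_t}\,r(\lambda_1^-t+Y_t\eta,x_2,x_3,t)\rightharpoonup\eta\,\mathbf 1_{(0,1)}(\eta)\quad\text{weakly-$*$ in $L^\infty(\Omega)$ as $t\to\infty$.}
\end{equation}
\end{Thm}

\begin{Rem}
The case $\e=0$ is a 1-d theorem with no smallness assumption, and 1-rarefaction waves follow by reflection. Some restriction on the non-planar part is to be expected, because smooth solutions on $\T^3$ can implode \cite{CGSS}. We do not treat patterns of two waves, or perturbations that are not periodic in $(x_2,x_3)$.
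\end{Rem}

The proof rests on two devices. First, we correct each Riemann invariant by a derivative of the other one; such corrections are also used in \cite{DHLX}. This leaves a third-order term, which we absorb together with the diffusion into a jump operator that has a maximum principle. Second, suitable primitives of the perturbation satisfy Hamilton--Jacobi equations up to errors that turn out to be integrable in time. A Bernstein-type argument converts bounds on these primitives into pointwise bounds on the solution.

Section 2 collects preliminary lemmas. Section 3 proves the a priori estimates, and Section 4 proves Theorem \ref{main}. The appendix treats large planar data.

\section{Preliminaries}

\textbf{Notations.} We write $\norm\cdot$, $\norm\cdot_k$ and $\norm\cdot_\infty$ for the $L^2$, $H^k$ and $L^\infty$ norms on $\Omega$, or on $\R$ for functions of $x_1$. For such functions $x$ stands for $x_1$. The positive constants $C,c_0,\alpha$ may change from line to line. For a function $F$ of the density, $F(\rho|\rt)=F(\rho)-F(\rt)-F'(\rt)(\rho-\rt)$. The function $\Pi$ is defined by $\Pi''=p'/\rho$, so that $p(\rho|\rt)=(\gamma-1)\Pi(\rho|\rt)$.

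Let $\vartheta\ge0$ be an even mollifier supported in $[-1,1]$, and let $\vartheta_\ell=\ell^{-1}\vartheta(\cdot/\ell)$. For large $t$ put
\[
\st=s^r*\vartheta_\ell\quad\text{with }\ell=t^{9/20},\qquad\hat s=s^r*\vartheta_{\sqrt t}.
\]
Let $\Ut=(\rt,\ut,0,0)$ be the state with invariants $(0,\st)$. A tilde indicates evaluation at $\Ut$.

\begin{Lem}\label{Lrare}
We have $2\ut_x=\st_x=\tilde\chi/(at)$, where $\tilde\chi=\mathbf 1_{[\lambda_2^-t,\lambda_2^+t]}*\vartheta_\ell$. Also $|\st-s^r|\ls\ell/t$, and for $i\ge1$
\[
\norm{\p_x^i\Ut}_\infty\ls t^{-1}\ell^{1-i},\qquad\norm{\p_x^i\Ut}\ls t^{-1/2}\ell^{1-i},\qquad\norm{\Ut_{xx}}_{L^1}+\norm{\Ut_{xx}}\ls t^{-1}.
\]
The residual $\fr=\st_t+\lt_2\st_x$ is $O(\ell t^{-2})$ and is supported within distance $\ell$ of the edges $x=\lambda_2^\pm t$. In particular $\norm\fr_{L^1}\ls t^{-11/10}$. The same statements hold for $\hat s$ with $\sqrt t$ in place of $\ell$, except for this last exponent.
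\end{Lem}

\begin{proof}
Away from the edges, $\st=s^r$. Near the left edge, $\st=\frac\ell{at}G\big(\frac{x-\lambda_2^-t}\ell\big)$ with $G=(\cdot)_+*\vartheta$. The right edge is symmetric. The claims follow by differentiation.
\end{proof}

\begin{Lem}\label{Lplanar}
Let $\e=0$.
\begin{itemize}
\item[i)] The periodic solutions $U^\pm$ are global and converge exponentially to $\bar U_\pm$ in every $H^k(\T)$.
\item[ii)] The solution $U$ of \eqref{NS}, \eqref{ic} is global, $\inf\rho>0$, $U-U^\flat\in C([0,\infty);H^k(\R))$ for every $k$, and $\norm{U-\Ut}_\infty+\norm{U_x}_\infty\to0$ as $t\to\infty$.
\end{itemize}
\end{Lem}

The proof is given in the appendix.

\begin{Lem}\label{Lfinite}
For small $\e$, the solutions $U^\pm$ are global and $\norm{U^\pm-\bar U_\pm}_{H^5(\T^3)}\le Ce^{-\alpha t}$, uniformly in $\e$. For each $T_1<\infty$, the solution $U$ exists on $[0,T_1]$ when $\e$ is small enough. As $\e\to0$, $U-U^\flat$ converges in $C([0,T_1];H^4(\Omega))$ to the corresponding function for $\e=0$.
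\end{Lem}

\begin{proof}
On a finite interval this is the standard local existence, uniqueness and continuous dependence \cite{MNi} around the smooth solutions of Lemma \ref{Lplanar}. It is applied in $H^5(\T^3)$ to $U^\pm$ and then in $H^4(\Omega)$ to $U-U^\flat$. Hence at a fixed large time $U^\pm$ is as close to $\bar U_\pm$ in $H^5$ as we wish. Periodic solutions that are $H^5$-close to the constant state with the same mass and momentum are global and converge to it exponentially in $H^5$; see \cite{MNi} and \cite[Lemma 2.3 and its proof]{HXY}.
\end{proof}

\begin{Lem}\label{LGN}
Let $F$ be a bounded function on $\Omega$ or $\T$, and let $i_1,\dots,i_n\ge1$. Then
\begin{align}
\norm{\nabla^{i_1}F\cdots\nabla^{i_n}F}&\ls\norm F_\infty^{n-1}\norm{\nabla^jF}&&\text{if }\textstyle\sum i_l=j,\label{GN1}\\
\norm{\nabla^{i_1}F\cdots\nabla^{i_n}F}&\ls\norm F_\infty^{n-2}\norm{\nabla F}_\infty\norm{\nabla^jF}&&\text{if }\textstyle\sum i_l=j+1,\ n\ge2.\label{GN2}
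\end{align}
On $\Omega$ we also have $\norm F_\infty^2\ls\norm F_2\norm{\nabla F}_1$ and $\sup_{x_1}\norm F^2_{L^2(\T^2)}\ls\norm F\norm{\nabla F}$.
\end{Lem}

\begin{proof}
The inequality $\norm{\nabla^iF}_{L^{2j/i}}\ls\norm F_\infty^{1-i/j}\norm{\nabla^jF}^{i/j}$ follows from integration by parts and does not depend on the dimension. With H\"older's inequality it gives \eqref{GN1}. For \eqref{GN2}, estimate each factor by interpolating between this inequality and the same inequality for $\nabla F$, so that the powers of $\norm{\nabla^jF}$ add up to $1$. The last two bounds follow from the 1-d Agmon inequality, together with the Poincar\'e and Sobolev inequalities for the part with zero $\T^2$-average.
\end{proof}

Given functions $\nu(x,t)$ and $d(x,t)$, with $\nu$ and $|d|$ between positive constants, define the jump operator
\[
J_dF=\frac{2\nu}{d^2}\big(F(x+d)-F(x)-dF_x(x)\big).
\]
Taylor's formula gives $|J_dF|\ls\norm{F_{xx}}_\infty$ and
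\begin{equation}\label{Taylor}
J_dF=\nu F_{xx}+O\big(\min\{\norm{F_{xxx}},\norm{F_{xxx}}_\infty\}\big),\qquad J_dF=\nu F_{xx}+\tfrac{\nu d}3F_{xxx}+O(\norm{\p_x^4F}).
\end{equation}

\begin{Lem}\label{Lmax}
Let $\cL=\p_t+\mathsf b\p_x-\mathcal D$, where $\mathsf b$ is bounded and $\mathcal D$ is $\nu\p_x^2$ or $J_d$. Let $F$ be bounded above on $\R\times[t_0,t_1]$. Suppose that $F(\cdot,t_0)\le K$ and that $\cL F\le e(t)$ wherever $F>K$, with $0\le e\in L^1$. Then $F\le K+\int_{t_0}^te$. Moreover, $\cL G(F)\le G'(F)\cL F$ for convex $G$.
\end{Lem}

\begin{proof}
At a spatial maximum, $F_x=0$ and $\mathcal DF\le0$. Apply this to $F-\delta(\sqrt{1+x^2}+C(t-t_0))$ and let $\delta\to0$. The last claim is the convexity inequality.
\end{proof}

For $\mathcal D=\nu\p_x^2$ we also use the usual version on a moving half-line.

\section{Reformulation of the problem and a priori estimates}

We remove the oscillations at the far fields by setting
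\[
Z=\chi(U^+-\bar U_+)+(1-\chi)(U^--\bar U_-),\qquad V=(\varrho,\vv)=U-Z,\qquad w=(\phi,\psi)=V-\Ut.
\]
We write $\omega(t)=\norm{w(t)}_\infty$. Then
\begin{equation}\label{Veq}
\varrho_t+\uv\cdot\nabla\varrho+\rho\dv\vv=f_0,\qquad\vv_t+\uv\cdot\nabla\vv+\frac{p'(\rho)}\rho\nabla\varrho-\frac1\rho\mathbb L\vv=\mathbf f.
\end{equation}
Throughout this section we assume that the solution exists on $[T_0,T)$ and satisfies there
\begin{equation}\label{H}
\omega+\norm{\nabla V}_\infty\le\delta_0,\qquad\text{and either $\e=0$ or $\norm{\nabla V}_3\le\delta_0$.}
\end{equation}
Here $\delta_0$ is small, depending only on the end states and on $\gamma,\mu,\lambda$, and $T_0$ is large. Constants may depend on $T_0$ and on $(\rho_0,m_0)$. By Lemma \ref{Lfinite} they do not depend on $T$ or on small $\e$.

Since $U^\pm$ solve \eqref{NS}, the terms of $(f_0,\mathbf f)$ are of two kinds. Some contain a derivative of $\chi$ and a factor from $U^\pm-\bar U_\pm$. The others are products of a derivative of $U^\pm$ and a function of size $|U-U^\pm|$, supported on the corresponding half-cylinder. On that half-cylinder $\norm{U-U^\pm}_{H^4}\ls\norm w_4+\sqrt t$. Therefore
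\begin{equation}\label{force}
\norm{f_0}_4+\norm{\mathbf f}_3\ls e^{-\alpha t}(1+\norm w_4).
\end{equation}
In other words $V$ solves \eqref{NS} up to errors of size $e^{-\alpha t}(1+\norm w_4)$ in $H^2$.

\begin{Thm}\label{apriori}
Assume \eqref{H}. Then $\norm w_4\ls1$, and the following hold.
\begin{itemize}
\item[i)] If $T=\infty$ and $\omega\to0$, then $\sup_tt^{3/8}\omega(t)<\infty$.
\item[ii)] If $\omega\le C_1t^{-3/8}$ on $[T_0,T)$, then $\omega+\norm{\nabla V}_3\le C_2t^{-7/16}$ there, with $C_2$ independent of $T$ and $\e$.
\end{itemize}
\end{Thm}

We begin with energy estimates. For $0\le k\le3$ put
\[
D_k=\norm{\nabla^{k+1}\varrho}_{3-k}^2+\norm{\nabla^{k+1}\vv}_{4-k}^2,
\]
and let
\[
N=\varrho\psi_1^2+p(\varrho|\rt)\ge0,\qquad\fd=\norm{\nabla w}^2+D_1+\int_\Omega\ut_xN.
\]
Note that $D_0\ls\fd+1/t$. A \emph{window of height $A$} is an interval $I=[t-\tau,t]$ such that
\[
I^*=[t-2\tau,t]\subset[T_0,T),\qquad A^{-2}\le\tau\le t/4,\qquad t^{-9/20}\le A\le\delta_0,\qquad\sup_{I^*}\omega\le A.
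\]
For a window we set $\Lambda=\int_{I^*}(\fd+1/t')\,dt'$.

\begin{Lem}\label{Lenergy}
We have $\sup_t\norm w_4^2+\int_{T_0}^T\fd\ls1$. On every window of height $A$,
\begin{equation}\label{window}
\sup_I\norm{\nabla^kV}_{4-k}^2+\int_ID_k\ls A^{2k}\Lambda,\qquad k=1,2,3.
\end{equation}
\end{Lem}

\begin{proof}
\emph{Step 1: derivatives.} Let $\cP_j$ denote a sum of products of at least two derivatives of $V$, of total order $j$, with bounded coefficients. Apply $\p^\beta$ to \eqref{Veq}, with $|\beta|=j\in[1,4]$, and multiply by $(p'(\rho)\rho^{-2}\p^\beta\varrho,\p^\beta\vv)$. In the viscous commutator write $\p^\beta=\p_i\p^{\beta'}$ and
\[
[\p^\beta,\rho^{-1}]\mathbb L\vv=\p_i\big([\p^{\beta'},\rho^{-1}]\mathbb L\vv\big)+\p_i(\rho^{-1})\,\p^{\beta'}\mathbb L\vv,
\]
and integrate the first term by parts. This gives
\begin{equation}\label{E1}
\frac d{dt}\sum_{|\beta|=j}\int\Big(\frac{p'(\rho)}{\rho^2}|\p^\beta\varrho|^2+|\p^\beta\vv|^2\Big)+c_0\norm{\nabla^{j+1}\vv}^2\ls\norm{\cP_{j+1}}\big(\norm{\nabla^jV}+\norm{\nabla^{j+1}\vv}\big)+\mathcal Z.
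\end{equation}
For $j\le3$, the usual mixed term \cite{MNi} gives
\begin{equation}\label{E2}
\frac d{dt}\sum_{|\beta|=j}\int\p^\beta\vv\cdot\nabla\p^\beta\varrho+c_0\norm{\nabla^{j+1}\varrho}^2\ls\norm{\nabla^{j+1}\vv}_1^2+\norm{\cP_{j+1}}^2+\norm{\cP_{j+2}}^2+\mathcal Z.
\end{equation}
Here $\mathcal Z$ collects the terms containing $f_0$, $\mathbf f$ or a derivative of $Z$. By \eqref{force}, \eqref{GN1} and Sobolev's inequality on unit cells,
\[
\mathcal Z\ls e^{-\alpha t}(1+\norm w_4)(1+\norm w_4+\norm{\nabla^5\vv}).
\]

Fix $k\in\{1,2,3\}$ and $A$ with $\max\{\omega,\frac12t^{-9/20}\}\le A\le\delta_0$. For $k<j\le4$, \eqref{GN2} gives $\norm{\cP_{j+1}}\ls\delta_0D_k^{1/2}$. In $\cP_{k+1}$ we split each factor according to $V=w+\Ut$. We use \eqref{GN1} for the factors from $w$, and the bounds $|\p_x^i\Ut|\ls A^{i+1}$ and $\norm{\p_x^i\Ut}\ls t^{-1/2}A^{i-1}$ for the others. We obtain
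\[
\norm{\cP_{k+1}}\ls A\big(\norm{\nabla^{k+1}V}+X_k\big),\qquad X_k:=\sum_{i=1}^kA^{k+1-i}\norm{\nabla^iV}+t^{-1/2}A^k.
\]
Now add \eqref{E1} for $k\le j\le4$ to a small multiple of \eqref{E2} for $k\le j\le3$. Since $A\norm{\nabla^kV}\le X_k$, we get a functional $E_k\simeq\norm{\nabla^kV}_{4-k}^2$ with
\begin{equation}\label{tower}
E_k'+c_0D_k\ls X_k^2+e^{-\alpha t}(1+\norm w_4^2).
\end{equation}

\emph{Step 2: the relative entropy.} The density $e=\frac12\varrho|\psi|^2+\Pi(\varrho|\rt)$ satisfies the standard identity
\begin{multline}\label{entropy}
e_t+\dv\Big(e\vv+(p(\varrho)-p(\rt))\psi-\frac\mu2\nabla|\psi|^2-(\mu+\lambda)\psi\dv\psi\Big)\\
+\mu|\nabla\psi|^2+(\mu+\lambda)(\dv\psi)^2+\ut_xN=\kappa\ut_{xx}\psi_1+O\big(|w|(|\fr|+|f|)\big),
\end{multline}
where $\norm f\ls e^{-\alpha t}(1+\norm w_4)$. By Lemmas \ref{Lrare} and \ref{LGN}, for any $\delta>0$,
\[
\int(|\ut_{xx}|+|\fr|)|w|\ls t^{-1}\norm w^{1/2}\norm{\nabla w}^{1/2}\le\delta\norm{\nabla w}^2+C_\delta t^{-4/3}(1+\norm w^2).
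\]
The equations for $w$ also give
\[
\frac d{dt}\int\psi\cdot\nabla\phi+c_0\norm{\nabla\phi}^2\ls\norm{\nabla\psi}^2+D_1+t^{-2}(1+\norm w_4^2).
\]
Take $A=\max\{\omega,t^{-9/20}\}$ in \eqref{tower} with $k=1$. Then
\[
X_1^2\ls\delta_0^2\norm{\nabla w}^2+\omega^2/t+t^{-19/10},\qquad\omega^2/t\le\delta\fd+C_\delta t^{-2}(1+\norm w_4^2),
\]
the second bound by Lemma \ref{LGN}. Let $\mathcal E=1+\int e+\theta E_1+\theta^2\int\psi\cdot\nabla\phi$, choosing first $\theta$ and then $\delta_0,\delta$ small. Then $\mathcal E\simeq1+\norm w_4^2$ and $\mathcal E'+c_0\fd\ls t^{-4/3}\mathcal E$. The first assertion follows.

\emph{Step 3: windows.} The right side of \eqref{tower} is now at most $C\sum_{i<k}A^{2(k-i)}D_i+CA^{2k}/t$, and $E_k\ls D_{k-1}$. Multiply \eqref{tower} by a cutoff in time that rises from $0$ to $1$ between $t-(2-\frac{k-1}3)\tau$ and $t-(2-\frac k3)\tau$. Its derivative is $O(1/\tau)=O(A^2)$. Induction on $k$ gives \eqref{window}.
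\end{proof}

Next we reduce the problem to one dimension. A bar denotes the average over $\T^2$.

\begin{Lem}\label{Lreduce}
We have $\norm{V-\overline V}_3+\norm{V-\overline V}_{W^{2,\infty}}\ls e^{-\alpha t}$ and $\norm{\overline{v_2}}_\infty+\norm{\overline{v_3}}_\infty\ls t^{-1/2}$. The pair $(\overline\varrho,\overline{v_1})$ solves the 1-d Navier--Stokes equations up to errors that are $O(e^{-\alpha t})$ in $H^2(\R)$.
\end{Lem}

\begin{proof}
If $\e=0$, the first two claims are trivial. Otherwise $\norm{\nabla V}_3\le\delta_0$. Let $\nabla'=(\p_2,\p_3)$. Repeat \eqref{E1} for $|\beta|=1,2$ and \eqref{E2} for $|\beta|=1$, using only multi-indices with $\beta_2+\beta_3\ge1$. Every product then has a factor with a transverse derivative. The other factors are $O(\delta_0)$ in $L^\infty$, or in $L^4$ in the case of $\nabla^3\vv$. Since $\norm{\nabla'V}\ls\norm{\nabla\nabla'V}$, we get $E'+c_0E\ls e^{-\alpha t}$ for a functional $E\simeq\norm{\nabla'V}_1^2$. Interpolation with the $H^4$ bound proves the first claim.

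Now average the equations. Each error beyond those in \eqref{force} contains a factor $V-\overline V$ or $\nabla(V-\overline V)$, and $H^2(\Omega)$ is an algebra. This proves the last claim. It also shows that $\mathcal T\overline{v_j}=O(e^{-\alpha t})$ for $j=2,3$, where $\mathcal T=\p_t+\overline{v_1}\p_x-(\mu/\overline\varrho)\p_x^2$.

By (A2), $\overline{\rho u_j}$ has a bounded primitive $n$ at $t=0$. Extend it by $n_t=-\overline{\rho u_1u_j}+\mu\p_x\overline{u_j}$. Then $n(\cdot,T_0)$ is bounded, and
\[
n_x=\overline\varrho\,\overline{v_j}+O(e^{-\alpha t}),\qquad\mathcal Tn=-\mu\overline\varrho^{\,-2}\overline\varrho_xn_x+O(e^{-\alpha t}).
\]
So $|n|\ls1$ by Lemma \ref{Lmax}. For large $K$ and $t'\in[t/2,t]$,
\[
\mathcal T\big[(t'-t/2)\overline{v_j}^2+Kn^2\big]\ls\norm{\overline\varrho_x}_\infty^2+e^{-\alpha t'}.
\]
The right side has bounded integral over $[t/2,t]$. Hence $t\,\overline{v_j}^2\ls1$.
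\end{proof}

From now on $\varrho,v,\phi,\psi$ denote $\overline\varrho,\overline{v_1},\overline\phi,\overline{\psi_1}$, and $V=(\varrho,v)$. The quantities $r,s,c,\lambda_j,N$ are those of this 1-d pair. We keep the original meaning of $\omega$, $\fd$ and $D_k$. Put
\[
\sigma=s-\st,\qquad\nu=\frac\kappa{2\varrho},\qquad q=\frac\nu{2c}.
\]
Then $\omega\ls\norm{(r,\sigma)}_\infty+t^{-1/2}$. Up to errors $O(e^{-\alpha t})$ in $W^{1,\infty}$,
\begin{equation}\label{rs}
r_t+\lambda_1r_x=\nu(r+s)_{xx},\qquad s_t+\lambda_2s_x=\nu(r+s)_{xx}.
\end{equation}
We measure errors by
\[
e_1=\norm{V_x}_\infty^2+\norm{\p_x^4V}+t^{-3/2},\qquad e_2=\omega^3+\omega\norm{V_x}_\infty+\norm{V_x}_\infty^2+\norm{V_{xx}}_\infty.
\]
On a window of height $A$, \eqref{window} and Agmon's inequality give
\begin{gather}
\sup_I\norm{V_x}_\infty\ls A^{3/2},\qquad\int_Ie_2\ls\tau A^3+\tau^{1/2}A^{3/2},\label{w1}\\
\int_Ie_1\ls A\Lambda+\tau^{1/2}A^3\Lambda^{1/2}+t^{-1/2}.\label{w2}
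\end{gather}
The Landau inequality for $V-\Ut$ gives $\norm{V_x}_\infty^2\ls t^{-2}+A(\norm{V_{xx}}_\infty+t^{-29/20})$. Hence we also have
\begin{equation}\label{w3}
\int_Ie_1\ls t^{1/2}A^{5/2}+At^{-9/20}+t^{-1/2}.
\end{equation}

Define the operators and the corrected invariants
\[
\cL_1=\p_t+\lambda_1\p_x-J_{3q},\quad\cL_2=\p_t+\lambda_2\p_x-J_{-3q},\qquad R=r+qs_x,\quad S=s-\hat s-qr_x.
\]

\begin{Lem}\label{LRS}
We have $|\cL_1R|\ls e_1$ and $|\cL_2S|\ls e_1+(|r|+|S|)/t$.
\end{Lem}

\begin{proof}
We have $\norm{V_x}_\infty\norm{V_{xx}}_\infty\ls e_1$, $\lambda_2-\lambda_1=2c$ and $2cq=\nu$. So \eqref{rs} gives
\[
(\p_t+\lambda_1\p_x)(qs_x)=q\nu(r+s)_{xxx}-\nu s_{xx}+O(e_1).
\]
Hence
\[
(\p_t+\lambda_1\p_x)R=\nu r_{xx}+q\nu r_{xxx}+\nu(qs_x)_{xx}+O(e_1).
\]
By \eqref{GN1}, $\norm{\p_x^4r}+\norm{\p_x^3(qs_x)}\ls\norm{\p_x^4V}$. So \eqref{Taylor} shows that the right side equals $J_{3q}R+O(e_1)$. In the same way,
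\[
(\p_t+\lambda_2\p_x)(s-qr_x)=\nu s_{xx}-q\nu s_{xxx}-\nu(qr_x)_{xx}+O(e_1)=J_{-3q}(s-qr_x)+O(e_1).
\]
Finally, $\cL_2\hat s=(br+a(s-\hat s))\hat s_x+O(t^{-3/2})$ by Lemma \ref{Lrare}.
\end{proof}

We now introduce the potentials. By (A1), (A2) and the conservation laws, the function $\overline{(\rho,\rho u_1)}-(\rt,\rt\ut)$ has a bounded primitive $W=(W_0,W_1)$ at time $T_0$. We extend $W$ to later times by integrating the averaged conservation laws. Put $M(t)=\norm{W(t)}_\infty$ and
\[
e_3=e_2+\fd+(\omega/t+t^{-11/10})(1+M).
\]
Along the curve $r=0$, regard $\rho$, $c$ and $g=\frac a{\rho_-}(\rho_-/\rho)^a$ as functions of $s$. Then $g'=-ag/(2c)$. Set
\[
L_j=\p_t+\lt_j\p_x-\tilde\nu\p_x^2,\qquad\tilde\nu=\frac\kappa{2\rt},\qquad\tilde m=\frac\kappa{2\rho_-}\Big[1-\Big(\frac{\rho_-}\rt\Big)^a\Big]\in[0,m],\qquad\kappa'=\frac\kappa{2a}.
\]
Taylor expansion gives
\begin{equation}\label{N}
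N=\rt\Big(\frac a2r^2+br\sigma+\frac a2\sigma^2\Big)+O(\omega^3).
\end{equation}

\begin{Lem}\label{Lpot}
There are functions $\Phi,\Psi,\Theta$, with $|\Theta|\ls1$ and $1+\norm\Phi_\infty+\norm\Psi_\infty\simeq1+M$, such that $\Theta_x=O(\omega^2)$,
\begin{equation}\label{grad}
|\Phi_x-\gt\rt r|+|\Psi_x-\rt\sigma|\ls\omega^2+|V_x|+(1+M)/t,
\end{equation}
and, up to errors $O(e_3)$,
\begin{equation}\label{HJ}
L_1\Phi+\gt N=\frac{\tilde m}t,\qquad L_2\Psi+N=\frac{\kappa'\tilde\chi}t,\qquad L_1\Theta=-\frac{\ct\rt}2\sigma^2,\qquad L_2\Theta=\frac{\ct\rt}2r^2.
\end{equation}
For $F=\Phi,\Psi,\Theta$ and $j=1,2$,
\begin{equation}\label{LL}
\cL_jF=L_jF+(\lambda_j-\lt_j)F_x+O(e_3).
\end{equation}
\end{Lem}

\begin{proof}
Let $\tilde{\mathsf A}$ be the Jacobian of the Euler flux in conserved variables at $\Ut$. By Lemmas \ref{Lrare} and \ref{Lreduce},
\[
W_t+\tilde{\mathsf A}W_x+(0,N)=(0,\kappa v_x)+O(t^{-11/10}).
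\]
The left eigenvectors of $\tilde{\mathsf A}$ are $l_1=(-\lt_2,1)$ and $l_2=(-\lt_1,1)$. The equation for $g$ says exactly that $d(\gt l_1)=l_2\,d\gt$. Define
\[
\Psi^0=l_2\cdot W,\qquad\Phi^0=\gt\,l_1\cdot W-\int_{-\infty}^x\gt_x\Psi^0.
\]
Then $\norm{\Phi^0}_\infty+\norm{\Psi^0}_\infty\simeq M$, and
\[
\Phi^0_x=\gt\,l_1\cdot W_x,\qquad\Psi^0_x=l_2\cdot W_x-b\st_xW_0.
\]
Up to $O(e^{-\alpha t})$ in $W^{2,\infty}$ we have $l_{1,2}\cdot W_x=\varrho\psi\mp\ct\phi$. These two expressions equal $\rt r$ and $\rt\sigma$ up to smooth terms quadratic in $(\phi,\psi)$. Hence \eqref{grad} holds for $\Phi^0,\Psi^0$, and
\begin{equation}\label{second}
\Phi^0_{xx}=\gt\rt r_x+O(e_3),\qquad\Psi^0_{xx}=\rt\sigma_x+O(e_3),\qquad|\Phi^0_{xxx}|+|\Psi^0_{xxx}|\ls e_3.
\end{equation}

Since $(\p_t+\lt_2\p_x)l_2=(-b\fr,0)$,
\[
(\p_t+\lt_2\p_x)\Psi^0+N=\kappa v_x+O(e_3).
\]
Next, $\Phi^0_t=\gt l_1\cdot W_t+\int_{-\infty}^x(\gt_t\Psi^0_x-\gt_x\Psi^0_t)$ and $\gt_t=-\lt_2\gt_x+g'\fr$. Therefore
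\[
(\p_t+\lt_1\p_x)\Phi^0+\gt N=\kappa\gt v_x+\int_{-\infty}^x\gt_x(N-\kappa v_x)+O(e_3).
\]
We evaluate the integral. Because $|\gt_x|\ls\ut_x$, we have $\int|\gt_x|N\ls\fd+e^{-\alpha t}$. An integration by parts gives $\int_{-\infty}^x\gt_x\psi_x=O(\omega/t)$. The remaining part is
\[
-\kappa\int_{-\infty}^x\gt_x\ut_x=\frac\kappa{2at}\big(g(0)-\gt\big)+O(\ell t^{-2})=\frac{\tilde m}t+O(e_3).
\]
Writing $2v_x=r_x+s_x$ and using \eqref{second}, we find
\[
L_1\Phi^0+\gt N=\frac{\tilde m}t+\frac\kappa2\gt s_x+O(e_3),\qquad L_2\Psi^0+N=\frac{\kappa'\tilde\chi}t+\frac\kappa2r_x+O(e_3).
\]
The terms in $s_x$ and $r_x$ are removed by the bounded corrections
\[
\Phi=\Phi^0+G(s),\quad G'=\frac{\kappa g}{4c},\qquad\Psi=\Psi^0-\frac{\kappa r}{4\ct}.
\]
Indeed, \eqref{rs} gives $L_1G(s)=-\frac\kappa2\gt s_x+O(e_3)$ and $L_2\frac{\kappa r}{4\ct}=\frac\kappa2r_x+O(e_3)$.

Finally let $\Theta=\int_{-\infty}^xe$, where $e=\frac12\varrho\psi^2+\Pi(\varrho|\rt)$. We have $e=\frac\rt4(r^2+\sigma^2)+O(\omega^3)$. The inviscid flux in the 1-d version of \eqref{entropy} is $\ut e+\frac{\ct\rt}4(\sigma^2-r^2)+O(\omega^3)$. The viscous flux, the integrals of the remaining terms, and $\Theta_{xx}$ are all $O(e_3)$. This gives the equations for $\Theta$.

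The second derivatives of $\Theta$ and of the two corrections are $O(e_3)$. With \eqref{second}, \eqref{Taylor} and $\nu-\tilde\nu=O(\omega)$, this proves \eqref{LL}.
\end{proof}

By \eqref{speeds} and \eqref{N}--\eqref{LL}, the mixed terms $r\sigma$ cancel:
\[
\cL_1\Phi=\frac a2\gt\rt(r^2-\sigma^2)+\frac{\tilde m}t+O(e_3),\qquad\cL_2\Psi=\frac a2\rt(\sigma^2-r^2)+\frac{\kappa'\tilde\chi}t+O(e_3).
\]
Put $\Phi^*=\Phi-K\Theta$ and $\Psi^*=\Psi+K\Theta$, with $K$ fixed and large. Then
\begin{equation}\label{super}
\cL_1\Phi^*\ge\frac a2\gt\rt\,r^2+\frac{\tilde m}t-Ce_3,\qquad\cL_2\Psi^*\ge c_0(r^2+\sigma^2)-Ce_3.
\end{equation}

\begin{Lem}\label{LBern}
If $\omega\ls t^{-1/4}$, then $M(t)+\int_{T_0}^te_3\ls t^{1/4}$. If $\omega\ls t^{-3/8}$, then
\begin{equation}\label{Mlog}
\int_{T_0}^Te_3\ls1,\qquad M\ls\log t,\qquad-C\le\Phi\le m\log t+C.
\end{equation}
On any interval $I=[t-\tau,t]\subset[T_0,T)$ with $\tau\le t/2$,
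\begin{equation}\label{Bern}
\omega(t)\ls\tau^{-1/2}\Big(1+\sup_IM+\int_Ie_3\Big)^{1/2}+\int_Ie_1+\norm{V_x(t)}_\infty.
\end{equation}
\end{Lem}

\begin{proof}
Apply Lemma \ref{Lmax} to \eqref{HJ}, using $N\ge0$, and to \eqref{super}. This gives
\[
-C-C\int_{T_0}^te_3\le\Phi\le m\log t+C+C\int_{T_0}^te_3,
\]
and the same bounds for $\Psi$ with $\kappa'$ in place of $m$. The coefficient of $M$ in $e_3$ is integrable, so Gronwall's inequality gives $M\ls\log t+\int_{T_0}^te_2$. By \eqref{w1}, $\int_{3t/4}^te_2$ is $O(t^{1/4})$ in the first case and $O(t^{-1/16})$ in the second. Summing over such intervals proves the first two assertions.

For $t'\ge t_0$ define
\begin{equation}\label{F}
F_1=(t'-t_0)\Big(|R|-C\int_{t_0}^{t'}e_1\Big)_+^2,\qquad F_2=(t'-t_0)\Big(|S|-C\int_{t_0}^{t'}e_1\Big)_+^2.
\end{equation}
By Lemma \ref{LRS} and convexity, for large $C$ and any $\delta>0$,
\begin{equation}\label{LF}
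\cL_1F_1\le R^2\le(1+\delta)r^2+C_\delta e_3,\qquad\cL_2F_2\ls r^2+S^2\ls r^2+\sigma^2+1/t'+e_3.
\end{equation}
For large $K'$, \eqref{super} therefore gives $\cL_1(F_1-K'\Phi^*)\ls e_3$ and $\cL_2(F_2-K'\Psi^*)\ls e_3+1/t'$. Lemma \ref{Lmax} with $t_0=t-\tau$ yields \eqref{Bern}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{apriori}]
The $H^4$ bound is part of Lemma \ref{Lenergy}.

\emph{i) First we show $\omega\ls t^{-1/4}$.} Let $\theta\le1/4$, and suppose that $\omega\le A$ on $[t_1,\infty)$. For $t\ge t_1+A^{-4}/\theta$, the interval $I$ of length $\tau=A^{-4}$ is a window of height $A$, and $\Lambda\ls\theta+\int_{t/2}^\infty\fd$.

Choose $t_*\in I$ with $\norm{\nabla w(t_*)}^2\le\Lambda A^4$. Then $\norm{(\phi,\psi)(t_*)}_\infty\ls\Lambda^{1/4}A$ by Agmon's inequality. Apply Lemma \ref{Lmax} to $\pm R$ and $\pm S$ on $[t_*,t]$. Using \eqref{w1}, \eqref{w2} and $t^{-1/2}\le A^2$, we get
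\[
\omega(t)\ls A\big(\Lambda^{1/4}+\theta+A^{1/2}\big).
\]
If $\theta$ and $A$ are small and $t_1$ is large, it follows that $\omega\le A/2$ on $[t_1+A^{-4}/\theta,\infty)$. Since $\omega\to0$, we can start this process and iterate it. The result is $\omega\le C_0t^{-1/4}$ for some $C_0\ge1$.

\emph{Next we improve the exponent.} Take $\tau=\theta t$ with a new $\theta$, and $A=\max\{\sup_{I^*}\omega,t^{-3/8}\}\le2C_0t^{-1/4}$. By \eqref{w2},
\[
\int_Ie_1\ls A(\Lambda+\theta^{1/2}C_0^2)+t^{-1/2}.
\]
For $\theta$ small and $t$ large, Lemma \ref{LBern} and \eqref{w1} give $\omega(t)\le C_\theta t^{-3/8}+A/4$. Hence
\[
t^{3/8}\omega(t)\le C+\tfrac12\sup_{t'\le t}t'^{\,3/8}\omega(t'),
\]
which proves i).

\emph{ii)} It suffices to consider large $t$. Take $\tau=t/4$ and $A\simeq t^{-3/8}$. Then \eqref{w3} gives $\int_Ie_1\ls t^{-7/16}$. By \eqref{w1}, \eqref{Mlog} and \eqref{Bern}, $\omega\ls t^{-7/16}$. Now \eqref{window} with $k=1$ and $A\simeq t^{-7/16}$ gives the bound on the 3-d gradient.
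\end{proof}

\section{Proof of the main result}

\textbf{Global existence.} For $\e=0$, Lemma \ref{Lplanar} and Theorem \ref{apriori} give $\omega+\norm{\nabla V}_3\ls t^{-7/16}$; in this paragraph $V$ is again the 3-d function. Enlarge $T_0$ so that this quantity is at most $\frac12t^{-3/8}$ for $t\ge T_0$, and so that the bound
\begin{equation}\label{boot}
\omega+\norm{\nabla V}_3\le t^{-3/8}
\end{equation}
implies \eqref{H}.

For small $\e$, let $[T_0,T)$ be the maximal interval on which the solution exists and satisfies \eqref{boot}. Take $C_2$ from Theorem \ref{apriori} ii), and choose $T_1$ with $C_2t^{-7/16}\le\frac12t^{-3/8}$ for $t\ge T_1$. By Lemma \ref{Lfinite}, $T>T_1$ if $\e\le\e_0$. After $T_1$ the bound \eqref{boot} improves by a factor $2$, and $\norm w_4$ stays bounded. Hence $T=\infty$.

We return to the averaged variables. Now \eqref{Mlog} holds with $T=\infty$. Using $A\simeq t^{-7/16}$ in \eqref{w1} and \eqref{w3}, and then \eqref{Bern}, we obtain
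\begin{equation}\label{good}
\norm{V_x}_\infty+\int_t^{2t}e_1\ls t^{-1/2},\qquad\omega\ls\sqrt{\log t/t}.
\end{equation}
All comparison arguments below start from a fixed large time. We write $\xi=x/t$ and $\nu_-=\kappa/(2\rho_-)$.

\begin{Lem}\label{L2}
We have $|\sigma|\ls t^{-1/2}$.
\end{Lem}

\begin{proof}
Let $\Delta=\lambda_2^+-\lambda_2^-$. Define $\zeta(\xi)=\frac\Delta\pi\sin\frac{\pi(\xi-\lambda_2^-)}\Delta$ on $[\lambda_2^-,\lambda_2^+]$. Outside this interval let $\zeta$ be minus the distance to it. Then $\zeta\in C^2$ and $|\zeta'|\le1$. The variable $z=\sqrt t\,\zeta(\xi)$ satisfies $(\p_t+\lambda_2^r\p_x)z=|z|/(2t)$. Since $|\lt_2-\lambda_2^r|\ls t^{-11/20}$, for $B$ with bounded $B'$ and $B''$ we have
\[
L_2B(z)=t^{-1}\mathcal KB+O(t^{-21/20}),\qquad\mathcal KB:=\tfrac12|z|B'-\tilde\nu\zeta'^2B''.
\]
Also $\tilde\chi=0$ for $z\le-1$, $\tilde\chi\ge\frac12$ for $z\ge0$, and $\tilde\chi=1$ for $z\ge1$. We claim that
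\begin{equation}\label{Psi}
\Psi=\kappa'\log(1+z_+^2)+O(1).
\end{equation}

For the upper bound, let $B_0(z)=\int_{-\infty}^ze^{-(z'+2)^2/(4\nu_-)}dz'$. Since $\tilde\nu\le\nu_-$, we have $\mathcal KB_0\ge0$ everywhere. For large $t$, $\mathcal KB_0\ge c_0$ on $|z|\le1$, because $\zeta'^2\ge\frac12$ there. Let $B_1$ be smooth, constant for $z\le0$, and equal to $2\log z$ for $z\ge1$. Then $\mathcal K(B_1+KB_0)\ge\tilde\chi$ for large $K$. By \eqref{HJ} and $N\ge0$, we get $\Psi\le\kappa'(B_1+KB_0)+C$.

For the lower bound, \eqref{N}--\eqref{HJ} give $L_2\Psi^*+C(\Psi^*_x)^2\ge\kappa'\tilde\chi/t-Ce_3$. Let $B=\kappa'\log(1+z_+^2/K)$. Then
\[
L_2B+CB_x^2\le\frac{\kappa'}t\,\frac{z^2+C'}{z^2+K}\,\mathbf 1_{z\ge0}+O(t^{-21/20}),
\]
with $C'$ independent of $K\ge1$. For large $K$ the first term on the right is at most $\kappa'\tilde\chi/t$. At $z=0$ this holds for both one-sided second derivatives, which suffices for comparison. Hence $\Psi^*\ge B-C$, and \eqref{Psi} follows.

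Now let $B=\kappa'\log(1+z_+^2)$. We have $|\cL_2B|\ls1/t+t^{-1/2}(|r|+|\sigma|)$. So \eqref{super} gives
\[
\cL_2(\Psi^*-B)\ge\tfrac12c_0(r^2+\sigma^2)-C/t-Ce_3.
\]
Apply Lemma \ref{Lmax} to $F_2-K'(\Psi^*-B)$ with $t_0=t/2$, using \eqref{LF}. Since $\Psi^*-B$ is bounded, $F_2\ls1$ at time $t$. With \eqref{good} this proves the lemma.
\end{proof}

Put $y=x-\lambda_1^-t$. The left edge of the fan is $y=2c_-t$. In the region $y\le c_-t$ we therefore have $\Ut=\bar U_-$, $\gt\rt=a$ and $\tilde m=0$, and $L_1$ is the heat operator $\p_t-\nu_-\p_y^2$ in the variables $(y,t)$.

\begin{Lem}\label{L1}
For $y\ge c_-t$ we have $\Phi=m\log t+O(1)$. For $y\le c_-t$ and every small $\delta>0$,
\[
H_{-\delta}-C_\delta\le\Phi\le H_\delta+C_\delta,\qquad H_{\pm\delta}:=\min\Big\{(1\pm\delta)\frac{y_+^2}{2t},\ m\log(y_++\sqrt t)\Big\}.
\]
\end{Lem}

\begin{proof}
The upper bound in the first statement is \eqref{Mlog}. For the lower bound let $L=\p_t+\lambda_1\p_x-\tilde\nu\p_x^2$. By \eqref{LL} and \eqref{super}, $L\Phi^*\ge\tilde m/t-Ce_3$. Put $\xi_0=\lambda_1^-+c_-/2$, and consider $B=m\log t-K/(\xi-\xi_0)$ in the region $\xi-\xi_0\ge t^{-1/2}$. There
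\[
tLB=m-\frac K{(\xi-\xi_0)^2}\big(\xi-\lt_1+o(1)\big),\qquad\xi-\lt_1\ge c_0.
\]
For large $K$ this is at most $0$ when $\xi\le\lambda_2^++1$, and at most $m=\tilde m$ otherwise. On the boundary, $B$ is bounded above and $\Phi^*$ is bounded below. Hence $\Phi^*\ge B-C$, which proves the first statement.

In the region $y\le c_-t$, \eqref{N}--\eqref{HJ} give $L_1\Phi+\frac12\Phi_x^2=O(|r\sigma|+\sigma^2+e_3)$. Let $\Phi_\pm=\Phi\mp K_\delta\Theta$ with $K_\delta$ large. By Young's inequality and the equation for $\Theta$,
\[
L_1\Phi_++\tfrac{1+\delta}2(\p_x\Phi_+)^2\ge-C_\delta e_3,\qquad L_1\Phi_-+\tfrac{1-\delta}2(\p_x\Phi_-)^2\le C_\delta e_3.
\]
We use the Hopf--Cole transformation with $k_\pm=(1\pm\delta)/(2\nu_-)$. The function $\exp\big(-k_\pm(\Phi_\pm\pm C_\delta\int^te_3)\big)$ is a subsolution of the heat equation for the upper sign and a supersolution for the lower sign.

Let $\Gamma_k$ solve $\p_t\Gamma=\nu_-\Gamma_{yy}$ with initial value $(1+y_+)^{-km}$. Since $m<\nu_-$, we have $k_\pm m<1$. Splitting the heat integral at the origin then gives, for $k=k_\pm$ and $t\ge1$,
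\[
\Gamma_k\simeq\operatorname{erfc}\Big(\frac{y_+}{2\sqrt{\nu_-t}}\Big)+(y_++\sqrt t)^{-km}.
\]
On the line $y=c_-t$, both $e^{-k\Phi}$ and $\Gamma_k$ are comparable to $t^{-km}$, by the first statement. They are also comparable at the starting time. The comparison principle gives
\[
-k_+^{-1}\log\Gamma_{k_+}-C_\delta\le\Phi\le-k_-^{-1}\log\Gamma_{k_-}+C_\delta.
\]
Finally, $e^{-(1+\delta)z^2}\ls_\delta\operatorname{erfc}z\le e^{-z^2}$ for $z\ge0$. Renaming $\delta$ completes the proof.
\end{proof}

\begin{Lem}\label{Lsup}
For every small $\delta>0$, we have $|r|\le C_\delta t^{-1/2}$ in the region $y\ge t^{1/2+\delta}$. Moreover,
\[
\limsup_{t\to\infty}\sqrt{t/\log t}\,\norm r_\infty\le\sqrt m/a.
\]
\end{Lem}

\begin{proof}
Fix a large $t$ and use $F_1$ from \eqref{F} with $t_0=\delta t$. By \eqref{good}, at time $t$
\[
|r|\le\big(F_1/((1-\delta)t)\big)^{1/2}+C_\delta t^{-1/2}.
\]
Let $\frac12t^{1/2+\delta}\le Y\le\delta c_-t/4$ and $\chi_Y=\chi(y/Y)$. For times in $[t_0,t]$, we have $\lambda_1-\lambda_1^-=O(\omega)$ on the support of $\p_x\chi_Y$. Hence
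\begin{equation}\label{cut}
\int_{t_0}^t\norm{\cL_1\chi_Y}_\infty\ls\int_{t_0}^t(\omega Y^{-1}+Y^{-2})\ls_\delta t^{-\delta/2}.
\end{equation}

First consider a point at time $t$ with $y\ge t^{1/2+\delta}$, and take $Y=\min\{y/2,\delta c_-t/4\}$. By Lemma \ref{L1}, the function $\Phi^*-m\chi_Y\log Y$ is at least $-C_\delta$ everywhere at time $t_0$. It is at most $C_\delta$ at the chosen point. Apply Lemma \ref{Lmax} to $F_1-K'(\Phi^*-m\chi_Y\log Y)$, using \eqref{super}, \eqref{LF} and \eqref{cut}. We get $F_1\le C_\delta$ at that point. This is the first claim.

Next take $Y=t^{1/2+\delta}$ and
\[
F=F_1-\frac{2(1+\delta)}{a^2}\Phi^*-(\log t)^2\chi_Y.
\]
At time $t_0$ we have $F\le C$. Where $y\ge2Y$ we have $F<0$, because $F_1\ls_\delta\log t$. Where $y\le2Y$ we have $\gt\rt=a$, so the terms $r^2$ in \eqref{super} and \eqref{LF} cancel, and $\cL_1F\le C_\delta e_3+(\log t)^2|\cL_1\chi_Y|$. Hence $F\le C_\delta$.

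For $y\le Y$, Lemma \ref{L1} gives $\Phi\le m(\frac12+\delta)\log t+C_\delta$. So at time $t$, in this region,
\[
F_1\le(1+\delta)(1+2\delta)\,ma^{-2}\log t+C_\delta.
\]
Let $t\to\infty$ and then $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Global existence was proved above, and uniqueness follows from the local theory. By Lemmas \ref{Lfinite} and \ref{Lreduce}, the solution differs from the averaged variables by $O(e^{-\alpha t})$. Also $|\st-s^r|\ls t^{-11/20}$. So \eqref{other} follows from Lemmas \ref{Lreduce} and \ref{L2}.

By Lemma \ref{L1}, locally uniformly in $\eta$,
\[
\frac t{Y_t^2}\,\Phi(\lambda_1^-t+Y_t\eta,t)\to\frac12\min\{\eta_+^2,1\}.
\]
Differentiate in $\eta$, in the sense of distributions. By \eqref{grad} and \eqref{good} this gives \eqref{profile}. Weak-$*$ lower semicontinuity of the norm and Lemma \ref{Lsup} then yield
\[
\lim_{t\to\infty}\sqrt{t/\log t}\,\norm r_\infty=\sqrt m/a.
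\]
Finally, $u_1-u_1^r=r/2+O(t^{-1/2})$ everywhere. In the region $y\le c_-t$ we have $\rho-\rho^r=-\frac{\rho_-}{2c_-}r+O(t^{-1/2})$. Outside it, $\rho-\rho^r=O(t^{-1/2})$ by Lemma \ref{Lsup}. Since $1/(2a)=2/(\gamma+1)$, this proves \eqref{exact}.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{Lplanar}]
The argument adapts the classical 1-d methods of \cite{Kanel,KS}. We derive a priori bounds for the local smooth solution $(\rho,u)$. We first run Steps 1--3 in case i) and then, with i) available, in case ii).

\emph{Step 1: energy.} For a reference state $\hat U=(\hat\rho,\hat u)$, put $\psi=u-\hat u$ and $E=\int\frac12\rho\psi^2+\Pi(\rho|\hat\rho)$. We claim that
\begin{equation}\label{A1}
\sup_tE+\int\norm{\psi_x}^2dt\ls1,\qquad\norm\psi_\infty\ls\norm{\psi_x}^{1/2}+\norm{\psi_x}.
\end{equation}
In case i), take $\hat U=\bar U_\pm$ and integrate over $\T$. Then $E'+\kappa\norm{\psi_x}^2=0$ and $\int\rho\psi=0$, which gives the claim.

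In case ii), extend $\Ut$ to small times as a function independent of $t$. Let $\hat U=U^\flat$ up to a large time, and $\hat U=\Ut+Z$ one time unit later, with a smooth convex interpolation in between. Then $\hat\rho\simeq1$, and $z=\hat u-\ut$ is $O(e^{-\alpha t})$ in $W^{2,\infty}$. By Lemma \ref{Lrare} and the argument for \eqref{force}, the residuals
\[
h_0=\hat\rho_t+(\hat\rho\hat u)_x,\qquad h_1=\hat\rho(\hat u_t+\hat u\hat u_x)+p(\hat\rho)_x-\kappa z_{xx}
\]
are $O((1+t)^{-5/4})$ in $L^2\cap L^\infty$. The relative entropy identity reads
\begin{multline*}
E'+\kappa\norm{\psi_x}^2+\int\hat u_x\big(\rho\psi^2+p(\rho|\hat\rho)\big)\\
=\kappa\int\ut_{xx}\psi+\kappa\int z_{xx}\Big(1-\frac\rho{\hat\rho}\Big)\psi-\int\frac{\rho\psi h_1+p'(\hat\rho)(\rho-\hat\rho)h_0}{\hat\rho}.
\end{multline*}
We have $\hat u_x\ge-Ce^{-\alpha t}$. Since $|\rho-\hat\rho|\ls\Pi(\rho|\hat\rho)^{1/2}+\Pi(\rho|\hat\rho)$, the last integral is $O((1+t)^{-5/4}(1+E))$.

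Let $\rho_*=\inf\hat\rho$. The set $\{\rho<\rho_*/2\}$ has measure $O(E)$. Hence $\norm\psi^2\ls E+E\norm\psi_\infty^2$, and Agmon's inequality gives
\[
\norm\psi_\infty\ls E^{1/4}\norm{\psi_x}^{1/2}+E^{1/2}\norm{\psi_x}.
\]
So the first term on the right is at most $\frac\kappa4\norm{\psi_x}^2+C(1+t)^{-4/3}(1+E)$.

For the middle term, divide $\R$ into unit intervals $J$, and let $E_J$ be the part of $E$ in $J$. Call $J$ good if $\int_J\rho\ge\rho_*/2$. On a good interval, $\norm\psi_{L^\infty(J)}\ls E_J^{1/2}+\norm{\psi_x}_{L^2(J)}$. Treating the sets $\{\rho\ge2\hat\rho\}$ and $\{\rho<2\hat\rho\}$ separately, we get
\[
\int_J|\rho-\hat\rho||\psi|\ls E_J+E_J^{1/2}\norm{\psi_x}_{L^2(J)}.
\]
A bad interval has $E_J\ge c_0$, so there are $O(E)$ of them, and on each $\int_J\rho|\psi|\ls E_J$. On each maximal block of bad intervals, integrate $\int z_{xx}\psi$ by parts; the endpoints of the block lie in good intervals. Altogether the middle term is $O(e^{-\alpha t}(E+E^{1/2}\norm{\psi_x}))$. Gronwall's inequality now gives \eqref{A1}.

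\emph{Step 2: bounds on the density.} Let $X(t)$ be a particle path, and let $\langle\cdot\rangle$ be the average over $[X,X+L_0]$. By \eqref{A1} we can fix a large integer $L_0$ such that $c_1\le\langle p\rangle\le C_1$ for positive constants $c_1,C_1$. Also $\langle\rho|u|\rangle\ls1$, so
\[
\mathcal I(t)=\int_X^{X+L_0}\Big(1-\frac{x-X}{L_0}\Big)\rho u\,dx
\]
is bounded. Differentiating $\mathcal I$ gives, along the path,
\[
\kappa\frac d{dt}\log\rho+p(\rho)=\mathcal I'+\langle p\rangle+\big\langle\rho u\,(u-u(X))-\kappa u_x\big\rangle.
\]
The last term is $O(\norm{\psi_x}+(1+t)^{-1})$. Its integral over $[t_1,t_2]$ is therefore at most $\delta(t_2-t_1)+C_\delta$ in absolute value, for any $\delta>0$. Thus $\log\rho$ increases by at most $C$ on any time interval where $p(\rho)\ge2C_1$. It decreases by at most $C$ on any time interval where $p(\rho)\le c_1/2$. Hence $\rho\simeq1$.

\emph{Step 3: regularity and convergence.} Use the mass coordinate $y$, and put $k=u+\kappa\rho_y/\rho$ and $\varpi=\gamma p/\kappa\simeq1$. Then
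\[
k_t=\varpi(u-k),\qquad u_t-\kappa(\rho u_y)_y=\varpi(u-k),\qquad(1/\rho)_t=u_y.
\]
By \eqref{A1} and the first equation, $k$ is bounded. Since $u$ is bounded in $L^2$ on unit intervals, the local boundedness theorem for parabolic equations \cite{LSU} shows that $u$ is bounded. Hence $\rho$ is uniformly Lipschitz in $y$. By the third equation it is then uniformly H\"older continuous in $t$.

The interior $W^{2,1}_p$ estimates \cite{LSU} now show that $u$ and $u_y$ are bounded and uniformly H\"older continuous; small times are covered by the local theory. Differentiating the first equation shows that $k_y$ is bounded. So $U$ is bounded in $C^{1,1/2}$ in space. By the usual continuation criterion the solution is global and keeps its $H^k$ regularity.

By \eqref{A1}, $\int\norm\psi_\infty^4dt<\infty$. Since $\norm\psi_\infty$ is uniformly continuous in $t$, it tends to $0$. Next,
\[
(k-\hat u)_t=-\varpi(k-\hat u)+\varpi\psi+O((1+t)^{-1}).
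\]
So $k-\hat u\to0$, and hence $\rho_x\to0$, uniformly in space. It follows that $\rho-\hat\rho\to0$ uniformly, because its average vanishes in case i) and its $L^2$ norm is bounded in case ii). Interpolation gives $\norm{u_x}_\infty\to0$. This proves ii).

In case i), use \eqref{E1} and \eqref{E2} on $\T$, with $Z=0$ and up to any fixed order $n$. By \eqref{GN2} and Poincar\'e's inequality, all the products are absorbed once $\norm{U_x}_\infty$ is small. We get $E'+c_0E\le0$ for a functional $E\simeq\norm{U_x}^2_{H^{n-1}(\T)}$. Since mass and momentum are conserved, the convergence to $\bar U_\pm$ is exponential.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CGSS} G. Cao-Labora, J. G\'omez-Serrano, J. Shi and G. Staffilani, \emph{Non-radial implosion for compressible Euler and Navier--Stokes in $\T^3$ and $\R^3$}, arXiv:2310.05325.

\bibitem{DHLX} R. Duan, F. Huang, R. Li and L. Xu, \emph{Nonlinear stability and time-decay rates of planar rarefaction waves for the full compressible Navier--Stokes--Fourier system in $\R^3$}, arXiv:2611.10749.

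\bibitem{HN} Y. Hattori and K. Nishihara, \emph{A note on the stability of the rarefaction wave of the Burgers equation}, Japan J. Indust. Appl. Math. 8 (1991).

\bibitem{HHLX} M. He, F. Huang, L. Liu and L. Xu, \emph{Time-decay rates toward rarefaction waves for the one-dimensional isentropic compressible Navier--Stokes equations}, arXiv:2611.01956.

\bibitem{HXY} F. Huang, L. Xu and Q. Yuan, \emph{Asymptotic stability of planar rarefaction waves for 3-d isentropic Navier--Stokes equations under periodic perturbations}, arXiv:2012.13888; published in Adv. Math. 404 (2022).

\bibitem{HY} F. Huang and Q. Yuan, \emph{Stability of planar rarefaction waves for scalar viscous conservation law under periodic perturbations}, Methods Appl. Anal. 28 (2021).

\bibitem{Kanel} Ya. I. Kanel', \emph{On a model system of equations of one-dimensional gas motion}, Differ. Uravn. 4 (1968).

\bibitem{KS} A. V. Kazhikhov and V. V. Shelukhin, \emph{Unique global solution with respect to time of initial-boundary value problems for one-dimensional equations of a viscous gas}, J. Appl. Math. Mech. 41 (1977).

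\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, \emph{Linear and quasilinear equations of parabolic type}, Amer. Math. Soc., 1968.

\bibitem{LWW} L.-A. Li, T. Wang and Y. Wang, \emph{Stability of planar rarefaction wave to 3D full compressible Navier--Stokes equations}, Arch. Ration. Mech. Anal. 230 (2018).

\bibitem{LW} L.-A. Li and Y. Wang, \emph{Stability of planar rarefaction wave to two-dimensional compressible Navier--Stokes equations}, SIAM J. Math. Anal. 50 (2018).

\bibitem{LY} T.-P. Liu and S.-H. Yu, \emph{Viscous rarefaction waves}, Bull. Inst. Math. Acad. Sin. (N.S.) 5 (2010).

\bibitem{MNi} A. Matsumura and T. Nishida, \emph{The initial value problem for the equations of motion of viscous and heat-conductive gases}, J. Math. Kyoto Univ. 20 (1980).

\bibitem{MN86} A. Matsumura and K. Nishihara, \emph{Asymptotics toward the rarefaction waves of the solutions of a one-dimensional model system for compressible viscous gas}, Japan J. Appl. Math. 3 (1986).

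\bibitem{MN92} A. Matsumura and K. Nishihara, \emph{Global stability of the rarefaction wave of a one-dimensional model system for compressible viscous gas}, Comm. Math. Phys. 144 (1992).

\bibitem{NYZ} K. Nishihara, T. Yang and H. Zhao, \emph{Nonlinear stability of strong rarefaction waves for compressible Navier--Stokes equations}, SIAM J. Math. Anal. 35 (2004).

\bibitem{SZ} A. Szepessy and K. Zumbrun, \emph{Stability of rarefaction waves in viscous media}, Arch. Ration. Mech. Anal. 133 (1996).

\end{thebibliography}

\end{document}
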